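\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Closures of discrete sets]{Closures of discrete sets and the cardinality of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove it consistent, relative to a weakly compact cardinal, that the cardinality of every compact space of tightness at most $\mathfrak c$ is the supremum of the cardinalities of the closures of its discrete subsets. In this model a compact space has at most $\mathfrak c$ points as soon as each of those closures does. We also give a consistent counterexample which is separable. So a question of Alas, Tkachuk and Wilson \cite{ATW} and a question of Dow \cite{D} are both independent of ZFC. Along the way we show in ZFC that every compact space $X$ is the union of $2^{t(X)}$ closures of discrete sets.
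\end{abstract}
\maketitle

\section{Introduction}

The extent to which discrete subsets control the size of a compact space is marked out by two results of Dow:

\begin{theorem} (Dow, 2005) \cite{D} If $X$ is a compact space with $t(X)=\omega$ and $g(X)\le\mathfrak c$, then $|X|\le\mathfrak c$.
\end{theorem}

\begin{theorem} (Dow, 2005) \cite{D} Consistently, there is a compact space $X$ of tightness and density $\omega_1$ with $g(X)\le\mathfrak c<|X|$.
\end{theorem}

Here $t(X)$ is the \emph{tightness} of $X$ and $g(X)$ is its \emph{depth}, the supremum of the cardinals $|\overline D|$, where $D$ ranges over the discrete subspaces of $X$.

In 1967 Arhangel'ski\u\i\ \cite{A} asked whether $g(X)=|X|$ for every compact $X$, and Efimov confirmed this for dyadic compacta (see \cite{D}). Two cases of the problem were later singled out. Alas, Tkachuk and Wilson \cite{ATW} asked whether $g(X)\le\mathfrak c$ implies $|X|\le\mathfrak c$. Dow \cite{D} asked whether $g(X)=|X|$ when $X$ is separable (see also \cite[Question 1.1]{S2}). Dow's example shows that the first question cannot have a positive answer in ZFC. It leaves open whether ZFC provides a counterexample, and it does not decide the second question.

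The known positive results on the first question need an extra hypothesis on the space. Alas \cite{Al} obtained one from Martin's Axiom when all discrete sets have size less than $\mathfrak c$, and Spadaro improved it as follows.

\begin{theorem} \cite{S1} $(2^{<\mathfrak c}=\mathfrak c)$ If $X$ is a Lindel\"of Hausdorff space with no free sequence of length $\mathfrak c$ and $g(X)\le\mathfrak c$, then $|X|\le\mathfrak c$.
\end{theorem}

Juh\'asz and Szentmikl\'ossy \cite{JS} proved $g(X)=|X|$ for countably tight compacta under a weak form of GCH, and a partial result on Dow's question appears in \cite{S2}. In general one has $|X|\le g(X)^{t(X)}$ for compact $X$ (see \cite{S3}), but this bound is too weak for either question when $t(X)=\mathfrak c$.

The following is our main result. It implies that both questions are independent of ZFC.

\begin{theorem}\label{main} {\ }
\begin{enumerate}
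\item If a weakly compact cardinal is consistent, then it is consistent with CH that $g(X)=|X|$ for every compact space $X$ with $t(X)\le\mathfrak c$. These spaces include all separable compacta and all compacta with $g(X)\le\mathfrak c$.
\item It is consistent with CH that there is a separable compact space $X$ with $g(X)=\mathfrak c<|X|$.
\end{enumerate}
\end{theorem}

We use a closing-off argument like the one by which Bella and Spadaro \cite{BS} unified Arhangel'ski\u\i's Theorem and the Hajnal-Juh\'asz inequality. They split a family of open sets into pieces, select from each piece separately, and test the selections against a point lying outside an elementary submodel. In Section 2 each piece of a family of open sets produces a discrete set, and an outside point shows that few pieces can fail. This gives $|X|\le g(X)\cdot2^{t(X)}$ and reduces part (1) to the case $g(X)=\mathfrak c$. Section 3 treats that case by forcing. A name for a point outside an intermediate extension yields countably many closed pieces, each of which has to escape every open set we select. Part (2) is proved in Section 4.

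All spaces are infinite and Hausdorff. We follow \cite{Ju} for cardinal functions and \cite{K} for forcing. From \cite{Ju} we use that a compact space $X$ has no free sequence of length $t(X)^+$, and that it satisfies $|X|\le2^{\chi(X)}$, $w(X)\le|X|$ and \v Sapirovski\u\i's inequality $\pi\chi(X)\le t(X)$. A model containing a space is understood to contain its topology.

\section{A cardinal bound for compact spaces}

We begin with four well-known properties of the depth.

\begin{proposition}\label{prop}
Let $X$ be a compact space.
\begin{enumerate}
\item The closure of a scattered subspace of $X$ is the closure of a discrete set.
\item $t(X)\le\chi(X)\le g(X)$.
\item If $Y$ is a continuous image of $X$, then $g(Y)\le g(X)$.
\item If $g(X)<\mathfrak c$, then $|X|=g(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The isolated points of a scattered space are dense in it, which gives (1). Hence right-separated subspaces have size at most $g(X)$, so $\chi(X)=\psi(X)\le hL(X)\le g(X)$. For (3), choose one preimage of each point of a discrete set $D\subset Y$. The resulting set is discrete and its closure maps onto $\overline D$. If $X$ is not scattered then it maps onto $[0,1]$, whose depth is $\mathfrak c$. So (4) follows from (1) and (3).
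\end{proof}

The next lemma is a closing-off argument like that of \cite{BS}, with finite subcovers taking the place of the closure of the model under sequences. Families of this kind go back to \v Sapirovski\u\i's construction of $\pi$-bases of small order.

\begin{lemma}\label{order}
Let $X$ be a compact space with $t(X)\le\kappa$, let $\mu$ be a limit ordinal and let $\{M_\eta:\eta<\mu\}$ be an increasing chain of elementary submodels of $H(\theta)$ with $X\in M_0$. Suppose that $S\subset\mu$ and that, for $\eta\in S$, $U_\eta\in M_{\eta+1}$ is an open set with $\overline{U_\eta}\cap\overline{X\cap M_\eta}=\emptyset$. Then each point of $X$ belongs to $U_\eta$ for at most $\kappa$ many $\eta\in S$.
\end{lemma}

\begin{proof}
Suppose that $p\in U_\eta$ for all $\eta$ in a set $E\subset S$ of order type $\kappa^+$, and let $M=\bigcup\{M_\eta:\eta\in E\}$. Since $t(X)\le\kappa$, the compact set $\overline{X\cap M}$ is the union of the sets $\overline{X\cap M_\eta}$, $\eta\in E$. So it is covered by finitely many sets of the form $X\setminus\overline{U_\eta}$ with $\eta\in E$. This finite family belongs to $M$, and by elementarity it covers $X$. But none of its members contains $p$.
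\end{proof}

\begin{theorem}\label{cover}
Every compact space $X$ is the union of at most $2^{t(X)}$ closures of discrete sets.
\end{theorem}

\begin{proof}
Let $\kappa=t(X)$. Call $G\subset X$ \emph{tame} if it is covered by the closures of at most $2^\kappa$ discrete subsets of $G$. In the two claims below, $Y$ is a closed subspace of $X$ and $G$ is a non-empty open subset of $Y$. The first one is a standard free sequence argument (compare \cite{S1}).

\medskip

\noindent {\bf Claim 1.} If $d(G)\le2^\kappa$, then $G$ is tame.

\begin{proof}[Proof of Claim 1]
Let $M$ be a $\kappa$-closed elementary submodel of size $2^\kappa$ which contains $Y$ and includes a dense subset $A$ of $G$. Fix $p\in G$. We choose points $x_\alpha\in Y\cap M$ and closed sets $F_\alpha\in M$ containing $p$, for as long as $\alpha<\kappa^+$ and $p\notin\overline{\{x_\beta:\beta<\alpha\}}$.

At step $\alpha$ take a neighbourhood $U$ of $p$ whose closure misses $\overline{\{x_\beta:\beta<\alpha\}}$, and a set $B\in[A\cap U]^{\le\kappa}$ with $p\in\overline B$. Then $F_\alpha=\overline B$ belongs to $M$. The set $\bigcap_{\beta\le\alpha}F_\beta$ belongs to $M$ and contains $p$, so it contains a point $x_\alpha\in M$.

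The points $x_\alpha$ form a free sequence, so the recursion stops at some $\alpha<\kappa^+$. Then $D=\{x_\beta:\beta<\alpha\}$ is a discrete set in $M$ and $p\in\overline{D\cap G}$. There are at most $2^\kappa$ such sets $D$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent {\bf Claim 2.} If all non-empty open subsets of $G$ have the same density $\mu>2^\kappa$, then $G$ is tame.

\begin{proof}[Proof of Claim 2]
Since $\pi\chi(Y)\le\kappa$, the space $G$ has a $\pi$-base $\{B_\alpha:\alpha<\mu\}$. Each $\eta<\mu$ can be written uniquely as $\kappa^+\cdot\alpha+i$ with $\alpha<\mu$ and $i<\kappa^+$. We build an increasing chain of elementary submodels $M_\eta$ with $Y\in M_0$ and $|M_\eta|\le|\eta|+\omega$, together with a family of open sets divided into $\kappa^+$ pieces.

At step $\eta=\kappa^+\cdot\alpha+i$, look for a point
$$x_\eta\in B_\alpha\setminus\overline{Y\cap M_\eta}$$
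which lies in no open set previously placed in the $i$-th piece. If there is none, do nothing. Otherwise choose an open neighbourhood $U_\eta$ of $x_\eta$ in $Y$ whose closure misses $\overline{Y\cap M_\eta}$, place $U_\eta$ in the $i$-th piece, and put $x_\eta$ and $U_\eta$ into $M_{\eta+1}$.

Let $D_i$ be the set of points chosen for the $i$-th piece. If $x_\eta\in D_i$, then $U_\eta$ contains neither the earlier nor the later points of $D_i$. So $D_i$ is discrete.

Fix $\alpha<\mu$ and let $\zeta=\kappa^+\cdot(\alpha+1)$. As $|M_\zeta|<\mu=d(B_\alpha)$, there is a point $p\in B_\alpha\setminus\overline{Y\cap M_\zeta}$. If $D_i\cap B_\alpha=\emptyset$, then nothing was done at step $\kappa^+\cdot\alpha+i$, so $p$ lies in a member of the $i$-th piece. By Lemma \ref{order} this happens for at most $\kappa$ many $i$.

Now every $x\in G$ has a local $\pi$-base consisting of at most $\kappa$ of the sets $B_\alpha$. Some $D_i$ meets all of them, and then $x\in\overline{D_i}$.
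\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $X_0=X$. If the closed set $X_\xi$ is non-empty, choose a non-empty relatively open $G_\xi\subset X_\xi$ of least density and let $X_{\xi+1}=X_\xi\setminus G_\xi$. Take intersections at limit stages. The sets $G_\xi$ partition $X$, and each of them is tame by one of the claims. Say $G_\xi\subset\bigcup\{\overline{D_{\xi,i}}:i<2^\kappa\}$, where $D_{\xi,i}\subset G_\xi$ is discrete.

The set $S_i=\bigcup_\xi D_{\xi,i}$ is scattered. Indeed, if $\emptyset\ne S\subset S_i$ and $\xi$ is least with $S\cap G_\xi\ne\emptyset$, then the points of $S\cap G_\xi$ are isolated in $S$. Since $X=\bigcup\{\overline{S_i}:i<2^\kappa\}$, Proposition \ref{prop}(1) completes the proof.
\end{proof}

\begin{corollary}\label{bound}
If $X$ is compact, then $|X|\le g(X)\cdot2^{t(X)}$.
\end{corollary}

\section{A consistent bound at the continuum}

In this section a set is \emph{large} if it has more than $\omega_1$ elements, and \emph{small} otherwise. We first translate the problem into a game, reminiscent of the long Rothberger game of Scheepers and Tall \cite{ST}.

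\begin{definition}
Let $R$ be a closed subset of a compact space $X$. The game $\Gamma(X,R)$ has $\omega_1$ innings. In inning $\xi$, One plays a countable family $\mathcal F_\xi$ of large closed subsets of $R$, and Two plays an open set $W_\xi\subset X$ whose closure includes no member of $\mathcal F_\xi$. Two wins if $R\setminus\bigcup_{\xi<\omega_1}W_\xi$ is small.
\end{definition}

\begin{theorem}\label{game}
(CH) Let $X$ be a large compact space with $w(X)\le\omega_1$ and $g(X)\le\omega_1$. Then there is a large closed set $R\subset X$ such that Two has a winning strategy in $\Gamma(X,R)$.
\end{theorem}

\begin{proof}
All $G_\delta$-sets in this proof are $G_\delta$ in $X$.

\medskip

\noindent {\bf Claim 1.} There is a large closed set $R$ with the following property. If $\mathcal F$ is a countable family of large closed subsets of $R$ and $P$ is a large closed $G_\delta$-set, then some point of $P$ has a neighbourhood whose closure includes no member of $\mathcal F$.

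\begin{proof}[Proof of Claim 1]
If the property fails for $R$, $\mathcal F$ and $P$, then by regularity every neighbourhood of every point of $P$ includes a member of $\mathcal F$. Hence
\begin{equation}\tag{$*$}
P\subset\overline S\quad\text{whenever $S$ meets every member of $\mathcal F$.}
\end{equation}
In each of three cases we choose $R$ so that $(*)$ is impossible.

Suppose first that some large closed set includes no non-empty $G_\delta$-set, and let $R$ be such a set. Then $(*)$, applied to $S=R$, gives the contradiction $P\subset R$.

Suppose next that every closed nowhere dense $G_\delta$-set is small, and let $R=X$. By $(*)$ there is a countable set $S$ with $P\subset\overline S$. Take a continuous map $f:X\to[0,1]^\omega$ which is one-to-one on $S$. By CH some fibre of $f$ meets $P$ in a large set $P'$, which is a closed $G_\delta$. Let $U$ be the interior of $P'$. The set $U\cap S$ is dense in $U$ and has at most one point, so $U$ is empty or consists of an isolated point. Then $P'\setminus U$ is a large closed nowhere dense $G_\delta$-set, a contradiction.

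In the remaining case there is a large closed nowhere dense $G_\delta$-set $R$, and every large closed set includes a non-empty $G_\delta$-set. Write $R=\bigcap_nG_n$, where each $G_n$ is open and $\overline{G_{n+1}}\subset G_n$. Let $\mathcal F=\{F_m:m<\omega\}$, and choose non-empty open sets $H_{m,k}$ with $\overline{H_{m,k+1}}\subset H_{m,k}$ and $\bigcap_kH_{m,k}\subset F_m$. The open set $H_{m,k}\cap G_{m+k}$ is non-empty, so we can pick
$$e_{m,k}\in(H_{m,k}\cap G_{m+k})\setminus R.$$
Let $D=\{e_{m,k}:m,k<\omega\}$. Each $G_n$ contains all but finitely many points of $D$, so all accumulation points of $D$ lie in $R$, and $D$ is discrete. By compactness $\overline D$ meets every $F_m$. Now $(*)$ gives $P\subset\overline D$, contradicting $g(X)\le\omega_1$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent {\bf Claim 2.} For this $R$, Two has a winning strategy in $\Gamma(X,R)$.

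\begin{proof}[Proof of Claim 2]
Fix closed $G_\delta$-sets $V_\xi$, $\xi<\omega_1$, among which every point of $X$ has a neighbourhood base. Two will only play open $F_\sigma$-sets, so in inning $\xi$ the set
$$P_\xi=V_\xi\setminus\bigcup_{\eta<\xi}W_\eta$$
is a closed $G_\delta$. If $P_\xi$ is small, Two plays $W_\xi=\emptyset$. Otherwise Two uses Claim 1 to choose a point $d_\xi\in P_\xi$ and an open $F_\sigma$-neighbourhood $W_\xi$ of $d_\xi$ which is a legal move.

The set $S$ of all the points $d_\xi$ is right-separated, so $\overline S$ is small. Suppose that $x$ lies in no $W_\xi$ and in none of the small sets $P_\xi$. Whenever $x\in V_\xi$ we have $x\in P_\xi$, so $d_\xi$ is defined and lies in $V_\xi$. Hence $x\in\overline S$. It follows that $X\setminus\bigcup_\xi W_\xi$ is small.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

The two claims prove the theorem.
\end{proof}

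We now describe a model in which Two has no such strategy. It is obtained by combining the usual iteration for $\diamondsuit^+$ with a collapse. Work in $L$ and let $\lambda$ be inaccessible.

For $\delta<\omega_1$ let $A_\delta=L_\gamma$, where $\gamma>\delta$ is least with $L_\gamma\prec L_{\omega_1}$. The sets $A_\delta$ increase with $\delta$. Each is a countable transitive model of ZFC without Power Set in which every set is countable. If $\theta>\omega_1$ is regular, $N\prec L_\theta$ is countable and $\delta=N\cap\omega_1$, then the transitive collapse of $N$ is a level of $L$ in which $\delta$ is uncountable. So this collapse belongs to $A_\delta$.

For $Z\subset\omega_1$ let $\mathbb C(Z)$ consist of the closed bounded sets $c\subset\omega_1$ such that $Z\cap\delta\in A_\delta$ and $c\cap\delta\in A_\delta$ for every limit point $\delta$ of $c$. Order it by end-extension. Let $\langle\mathbb P_\alpha:\alpha\le\lambda\rangle$ be a countable support iteration whose $\alpha$-th iterand is
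$$\mathbb C(\dot Z_\alpha)\times(\omega_1+\alpha)^{<\omega_1},$$
the second factor being ordered by extension. The names $\dot Z_\alpha$ are chosen by the usual bookkeeping, so that every subset of $\omega_1$ which appears at a stage below $\lambda$ is eventually treated. The iterands are separative, and so is each $\mathbb P_\alpha$. Since $|\mathbb P_\alpha|<\lambda$ for $\alpha<\lambda$, the forcing $\mathbb P_\lambda$ has the $\lambda$-cc, and we may regard it as a subset of $L_\lambda$.

Given $\beta\le\gamma\le\lambda$, let $\theta$ be a regular cardinal which is large enough for $\mathbb P_\gamma$. Let $N\prec L_\theta$ be countable and contain $\beta$ and the iteration up to $\gamma$. Put $\delta=N\cap\omega_1$ and let $\pi$ be the collapsing map of $N$. A filter $h$ on $\mathbb P_\gamma\cap N$ is \emph{good} if it meets every dense open subset of $\mathbb P_\gamma$ belonging to $N$, and $\pi[h]\in A_\delta$.

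\begin{lemma}\label{complete}
If $h$ is good and $r\in\mathbb P_\beta$ extends $p\res\beta$ for every $p\in h$, then $h$ has a lower bound $q$ with $q\res\beta=r$. Moreover, countably many dense open subsets of $\mathbb P_\gamma$ always have dense intersection.
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$. Let $\alpha\in N\cap[\beta,\gamma)$. As $\mathbb P_\alpha$ adds no countable sequences, for each $p\in h$ the restriction to $\alpha$ of some member of $h$ decides $p(\alpha)$ to be a pair $(c,f)\in N$. Let $c_\alpha$ be the union of these sets $c$ and $f_\alpha$ the union of these functions $f$. By genericity $c_\alpha$ is unbounded in $\delta$. Let
$$z_\alpha=\{\xi<\delta:(\exists p\in h)\ p\res\alpha\Vdash\xi\in\dot Z_\alpha\}.$$
Both $c_\alpha$ and $z_\alpha$ are definable from $\pi[N]$, $\pi[h]$ and elements of $\pi[N]$, so they belong to $A_\delta$.

Let $q\res\beta=r$, let $q(\alpha)$ name $(c_\alpha\cup\{\delta\},f_\alpha)$ for $\alpha\in N\cap[\beta,\gamma)$, and let the remaining coordinates be trivial. By induction on $\alpha\in[\beta,\gamma]$, $q\res\alpha$ is a condition extending $p\res\alpha$ for all $p\in h$. Indeed, if $\alpha\in N\cap[\beta,\gamma)$, such a condition forces $\dot Z_\alpha\cap\delta=z_\alpha$. So it forces that $q(\alpha)$ belongs to the $\alpha$-th iterand and extends each $p(\alpha)$. If $\alpha\notin N$, then every $p(\alpha)$ is trivial. Limit stages are immediate.

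Finally, given a condition $p$ and countably many dense open sets, choose $N$ containing all of them. Since $\pi[N]$ is countable in $A_\delta$, some good filter contains $p$. Apply the first part with $\beta=0$.
\end{proof}

Let $G$ be $\mathbb P_\lambda$-generic over $L$, and write $G_\beta$ for its restriction to $\mathbb P_\beta$. No countable sequences of elements of $L$ are added, so $L[G]$ satisfies CH. Moreover $2^{\omega_1}=\omega_2=\lambda$ in $L[G]$, and every bounded subset of $\lambda$ belongs to some $L[G_\beta]$ with $\beta<\lambda$. The following also holds in $L[G]$:

\begin{itemize}
\item[$(+)$] For every $Z\subset\omega_1$ and every club $E\subset\omega_1$ there is a club $C\subset E$ such that $Z\cap\delta\in A_\delta$ and $C\cap\delta\in A_\delta$ for all $\delta\in C$.
\end{itemize}

To see this, code $Z$ and $E$ on the even and the odd ordinals by a single set $Z_\alpha$. Then let $C$ consist of those members of $E$ which are limit points of the club added at stage $\alpha$.

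As in Jensen's construction of a Kurepa tree (see \cite[II.7]{K}), let
$$K_\xi=\{s\in2^\xi:s\res\eta\in A_\eta\text{ for all }\eta\le\xi\},\qquad K=\bigcup_{\xi<\omega_1}K_\xi.$$
Each $K_\xi$ is countable, and both immediate successors of a node of $K$ are in $K$. The characteristic function of a club $C$ as in $(+)$ is a cofinal branch of $K$. Indeed, if $\eta\notin C$, then $C\cap\eta$ is empty or equals $(C\cap\delta)\cup\{\delta\}$ for some $\delta\in C\cap\eta$. These clubs form a base for the club filter, which has no small base. So the set of cofinal branches of $K$ is large.

A \emph{box} in $[0,1]^I$ is a basic open set determined by finitely many intervals with rational endpoints. A closed subset of $[0,1]^I$ is \emph{coded} in an inner model if its complement is the union of a family of boxes belonging to that model. In the next lemma we split a name as in Silver's argument \cite{Si}, but we do so along $K$, so that One's moves stay countable.

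\begin{lemma}\label{outside}
In $L[G]$, let $\beta<\lambda$, let $I\in L_\lambda$, and let $R\subset X$ be closed subsets of $[0,1]^I$. Suppose that $R$ is coded in $L[G_\beta]$ and has a point outside $L[G_\beta]$. Then $R$ is large and Two has no winning strategy in $\Gamma(X,R)$.
\end{lemma}

\begin{proof}
The outside point belongs to $L[G_\gamma]$ for some $\gamma\in(\beta,\lambda)$. This model is a generic extension of $L[G_\beta]$ by $\{q\in\mathbb P_\gamma:q\res\beta\in G_\beta\}$. In this forcing, choose a name $\dot x$ and a condition forcing that $\dot x$ is a point of $[0,1]^I$ which is not in $L[G_\beta]$ and avoids every box in the code of $R$. Let $\mathbb Q$ be the part of the forcing below that condition. For $q\in\mathbb Q$ define, in $L[G]$,
$$F_q=[0,1]^I\setminus\bigcup\{B:B\text{ is a box and }q\Vdash\dot x\notin B\}.$$
List as $\{E_\alpha:\alpha<\omega_1\}$ the dense open subsets of $\mathbb P_\gamma$ which belong to $L$. We have:

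\begin{itemize}
\item[(a)] $F_q$ is a non-empty closed subset of $R$, and $q'\le q$ implies $F_{q'}\subset F_q$.
\item[(b)] If an open set $U$ meets $F_q$, then $F_{q'}\subset U$ for some $q'\le q$.
\item[(c)] Every $q$ has extensions $q',q''$ with $F_{q'}\cap F_{q''}=\emptyset$.
\item[(d)] For each $\delta<\omega_1$, $\mathbb Q\cap\bigcap_{\alpha<\delta}E_\alpha$ is dense in $\mathbb Q$.
\end{itemize}

Item (a) follows from compactness, since it is absolute whether finitely many boxes cover the cube. For (b), take a box $B$ meeting $F_q$ with $\overline B\subset U$, and let $q'\le q$ force $\dot x\in B$. Then $F_{q'}\subset\overline B$. If $F_q$ were a singleton, then by compactness $q$ would decide every coordinate of $\dot x$, and so it would force $\dot x\in L[G_\beta]$. Hence (c) follows from (b). For (d), note that $\bigcap_{\alpha<\delta}E_\alpha$ belongs to $L$ and is dense open in $\mathbb P_\gamma$ by Lemma \ref{complete}, so it is dense in the quotient.

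Let $q^*\in\mathbb Q$. Let $\sigma$ be a function which assigns, to each sequence $\langle\mathcal F_\eta:\eta\le\xi\rangle$ of countable subfamilies of $\{F_q:q\in\mathbb Q\}$ with $\xi<\omega_1$, an open subset of $X$ whose closure includes no member of $\mathcal F_\xi$. Given a set $c\subset\omega_1$ with increasing enumeration $\langle\delta_\eta\rangle$, we try to define conditions $q_s\in\mathbb Q$, for $s\in K$, level by level. All choices are made by a fixed well-ordering of $\mathbb Q$.

\begin{itemize}
\item Let $q_\emptyset=q^*$.
\item If the levels up to $\xi$ are defined, let $\mathcal F_\xi=\{F_{q_s}:s\in K_\xi\}$ and $W_\xi=\sigma(\langle\mathcal F_\eta:\eta\le\xi\rangle)$. For $s\in K_\xi$, use (b), (c) and (d) to choose extensions $q_{s0}$ and $q_{s1}$ of $q_s$ in $\bigcap_{\alpha<\delta_\xi}E_\alpha$ such that $F_{q_{s0}}$ and $F_{q_{s1}}$ are disjoint from each other and from $W_\xi$.
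\item If $\xi$ is a limit, choose for each $s\in K_\xi$ a lower bound $q_s\in\mathbb Q$ of $\{q_{s\res\eta}:\eta<\xi\}$. If one of these bounds does not exist, stop.
\end{itemize}

Level $\xi$ depends only on $\{\delta_\eta:\eta<\xi\}$. For $c$ of countable order type $\xi$ and $s\in K_\xi$, let $\Psi(c,s)$ be the condition $q_s$ obtained from $c$, whenever it is defined.

\medskip

\noindent {\bf Claim 1.} There is a club $C\subset\omega_1$ for which the recursion never stops.

\begin{proof}[Proof of Claim 1]
Fix $\theta$ as in Lemma \ref{complete}. Let $M=\{m_\alpha:\alpha<\omega_1\}$ be an elementary submodel of a large enough $H(\chi)$ of $L[G]$ with $\omega_1\subset M$. We require that it contains $\Psi$, $\beta$, $L_\theta$, the iteration up to $\gamma$, and the sequences $\langle A_\delta:\delta<\omega_1\rangle$ and $\langle E_\alpha:\alpha<\omega_1\rangle$. Put $M_\delta=\{m_\alpha:\alpha<\delta\}$. For club many $\delta$, $M_\delta$ is an elementary submodel of $M$ containing these objects and $M_\delta\cap\omega_1=\delta$.

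Apply $(+)$ to a set coding $\{(\alpha,\alpha'):m_\alpha\in m_{\alpha'}\}$ by G\"odel's pairing function. We get a club $C=\{\delta_\xi:\xi<\omega_1\}$ of such ordinals with the property that, for $\delta\in C$, both $C\cap\delta$ and the transitive collapse of $M_\delta$ belong to $A_\delta$.

Run the recursion with $C$. Let $\xi$ be a limit ordinal such that all levels below $\xi$ are defined, and let $s\in K_\xi$. Put $\delta=\delta_\xi$ and let $\pi$ collapse $M_\delta$. For $\eta<\xi$, both $C\cap\delta_\eta$ and $s\res\eta$ belong to $A_{\delta_\eta}$. This set is transitive and included in $M_\delta$, so $\pi$ fixes its elements. Therefore $q_{s\res\eta}=\Psi(C\cap\delta_\eta,s\res\eta)$ belongs to $M_\delta$ and
$$\pi(q_{s\res\eta})=\pi(\Psi)(C\cap\delta_\eta,s\res\eta).$$
Since $\pi(\Psi)$, $C\cap\delta$ and $s$ all belong to $A_\delta$, so does $\langle\pi(q_{s\res\eta}):\eta<\xi\rangle$.

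Let $N=M_\delta\cap L_\theta$. This is a countable elementary submodel of $L_\theta$, it belongs to $L$, and its collapsing map is $\pi\res N$. Let $h$ be the filter on $\mathbb P_\gamma\cap N$ generated by the conditions $q_{s\res\eta}$, $\eta<\xi$. Then $h\in L$, and we have just seen that $\pi[h]\in A_\delta$. A dense open subset of $\mathbb P_\gamma$ in $N$ is $E_\alpha$ for some $\alpha<\delta$. Choosing $\eta<\xi$ with $\alpha<\delta_\eta$, we get $q_{s\res(\eta+1)}\in E_\alpha$. So $h$ is good.

The set $\{p\res\beta:p\in h\}$ belongs to $L$ and is included in $G_\beta$. Some $r\in G_\beta$ forces this inclusion, and by separativity $r$ extends every $p\res\beta$ with $p\in h$. Lemma \ref{complete} now gives a lower bound of $h$ in $\mathbb Q$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent {\bf Claim 2.} For the sets $W_\xi$ obtained from this club, $F_{q^*}\setminus\bigcup_{\xi<\omega_1}W_\xi$ is large.

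\begin{proof}[Proof of Claim 2]
For each cofinal branch $b$ of $K$, the set $\bigcap_{\xi<\omega_1}F_{q_{b\res\xi}}$ is a non-empty subset of $F_{q^*}$ which misses every $W_\xi$. Distinct branches give disjoint sets.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

First apply the claims to an arbitrary $q^*$ and to the function $\sigma$ with constant value $\emptyset$. This shows that every $F_q$ is large, and hence so is $R$. Countable families of sets $F_q$ are therefore legal moves for One, and we may apply the claims again with any strategy of Two as $\sigma$. Claim 2 gives a play in which that strategy loses.
\end{proof}

\begin{corollary}\label{weight}
In $L[G]$, every compact space $X$ with $w(X)\le\omega_1$ and $g(X)\le\omega_1$ is small.
\end{corollary}

\begin{proof}
Suppose that $X\subset[0,1]^{\omega_1}$ is large, and let $R$ be given by Theorem \ref{game}. Then $R$ is coded in $L[G_\beta]$ for some $\beta<\lambda$. As $\lambda$ is inaccessible in $L[G_\beta]$, only a small set of points of $R$ belongs to that model. This contradicts Lemma \ref{outside}.
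\end{proof}

To remove the restriction on the weight we use the reflection argument familiar from the study of $\omega_2$-Aronszajn trees (see \cite{M} and \cite{T}).

\begin{theorem}\label{atw}
If $\lambda$ is weakly compact in $L$, then in $L[G]$ every compact space $X$ with $g(X)\le\omega_1$ is small.
\end{theorem}

\begin{proof}
By Proposition \ref{prop}(2) we have $\chi(X)\le\omega_1$, so $w(X)\le|X|\le2^{\omega_1}=\lambda$. Assume that $X\subset[0,1]^\lambda$ and that $X$ is large. For $\alpha<\lambda$ the projection $X_\alpha=\{x\res\alpha:x\in X\}$ is small, by Proposition \ref{prop}(3) and Corollary \ref{weight}.

Let $T$ be the tree of all $t\in\bigcup_{\alpha<\lambda}X_\alpha$ which have at least two extensions in $X$. Its levels are small, and they are non-empty because $X$ is large. The union of a cofinal branch of $T$ would be a point of $X$ which is not determined by any bounded set of coordinates. Since $\chi(X)\le\omega_1$, there is no such branch.

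Identify the $\alpha$-th level of $T$ with a subset of $\{\alpha\}\times\omega_1$. Take a nice name $\dot T\subset L_\lambda$ for the resulting tree, and $p\in G$ forcing that it has no cofinal branch. The assertion that no extension of $p$ forces any name $\dot b\subset L_\lambda$ to be a cofinal branch of $\dot T$ is $\Pi^1_1$ over $(L_\lambda,\in,\mathbb P_\lambda,\dot T)$. So in $L$ it reflects to stationarily many inaccessible $\beta<\lambda$. By the $\lambda$-cc we may choose such a $\beta$ so that $p\in\mathbb P_\beta=\mathbb P_\lambda\cap L_\beta$ and $\dot T\cap L_\beta$ is a $\mathbb P_\beta$-name for $T\res\beta$, the union of the levels below $\beta$. Then $T\res\beta$ belongs to $L[G_\beta]$ and has no cofinal branch there.

Let $R\subset[0,1]^{\beta\times\omega_1}$ be the set of characteristic functions of the downward closed chains of $T\res\beta$. It is closed and coded in $L[G_\beta]$. The predecessors of a node on level $\beta$ give a point of $R$ outside $L[G_\beta]$, so $R$ is large by Lemma \ref{outside}. On the other hand, the union of a non-empty downward closed chain of $T\res\beta$ belongs to $X_\alpha$ for some $\alpha\le\beta$, and at most two such chains have the same union. So $R$ is small, a contradiction.
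\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
A weakly compact cardinal is weakly compact in $L$. Work in $L[G]$, and let $X$ be compact with $t(X)\le\mathfrak c=\omega_1$. If $g(X)\ge\omega_2$, then Corollary \ref{bound} gives $|X|\le g(X)\cdot2^{\omega_1}=g(X)$. If $g(X)=\omega_1$, apply Theorem \ref{atw}. If $g(X)=\omega$, apply Proposition \ref{prop}(4). Finally, a separable compact space has weight at most $\mathfrak c$, and every compact space satisfies $t(X)\le g(X)$.
\end{proof}

\noindent {\bf Remark}. For Dow's question an inaccessible cardinal is enough. In $L[G]$ a separable compact space $X$ has weight at most $\omega_1$ and size at most $\omega_2$. So Corollary \ref{weight} and Proposition \ref{prop}(4) give $g(X)=|X|$. As $|X|\le\omega_2$, there is even a discrete set $D\subset X$ with $|\overline D|=|X|$.

\section{A separable counterexample}

Like Dow's example \cite{D}, ours is built from a Kurepa tree. The tree is the standard generic one (see \cite{Je}), and we include the verification of the property we need.

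\begin{lemma}\label{tree}
It is consistent with CH that there is a tree $T\subset\omega^{<\omega_1}$, closed under restrictions and immediate successors, which has exactly $\omega_2$ cofinal branches and the following property. If $E\subset T$ and every node has an extension in $E$, then all but at most $\omega_1$ cofinal branches meet $E$.
\end{lemma}

\begin{proof}
Assume GCH. A condition is a pair $p=(T_p,f_p)$. Here $T_p\subset\omega^{\le\alpha_p}$, with $\alpha_p<\omega_1$, is a non-empty countable set closed under restrictions. Each of its nodes of length less than $\alpha_p$ has all its immediate successors, and an extension of length $\alpha_p$, in $T_p$. The function $f_p$ maps a countable subset of $\omega_2$ into $T_p\cap\omega^{\alpha_p}$. Let $q\le p$ if $T_q$ end-extends $T_p$ and $f_q(\xi)\supset f_p(\xi)$ for all $\xi\in\operatorname{dom}f_p$.

This forcing is $\sigma$-closed, and it has the $\omega_2$-cc by the $\Delta$-system lemma. It adds a tree $T$ and distinct cofinal branches $b_\xi$, $\xi<\omega_2$.

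There are no other cofinal branches. Suppose that $p_0$ forces $\dot b$ to be one. Choose a decreasing sequence of conditions $p_n$, with heights increasing strictly to some $\delta$, which decides $\dot b\res\delta$ to be a sequence $s$. By bookkeeping, arrange that $s\ne\bigcup_nf_{p_n}(\xi)$ for each $\xi\in\bigcup_n\operatorname{dom}f_{p_n}$. There is a lower bound whose top level consists of these unions together with one extension of each lower node, chosen different from $s$. It forces $\dot b\res\delta\notin T$, which is absurd.

For $A\subset\omega_2$, the conditions with $\operatorname{dom}f_p\subset A$ form a complete suborder, with projection $p\mapsto(T_p,f_p\res A)$. By the $\omega_2$-cc, a set $E$ as in the statement has a name $\dot E$ in such a suborder with $|A|=\omega_1$. We may assume that $\dot E$ is forced to contain an extension of every node. Let $\xi\notin A$ and let $p$ be a condition with $\xi\in\operatorname{dom}f_p$. Take $q\le p$ and $u\in T_q$ such that $u\supset f_p(\xi)$ and $q\Vdash u\in\dot E$. Change $f_q(\xi)$ to a top node of $T_q$ above $u$. The new condition extends $p$ and has the same projection as $q$, so it forces that $b_\xi$ meets $\dot E$. By density, $b_\xi$ meets $E$ for every $\xi\notin A$.
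\end{proof}

We attach a locally compact separable space to $T$ in such a way that the branches become remote from it. The recursion is in the spirit of the CH construction of remote points by Fine and Gillman \cite{FG}. It proves part (2) of Theorem \ref{main}.

\begin{theorem}\label{example}
Assume CH and let $T$ be as in Lemma \ref{tree}. Then there is a zero-dimensional compact space $X$ with a countable $\pi$-base such that $g(X)=\omega_1$ and $|X|=\omega_2$.
\end{theorem}

\begin{proof}
Let $Z=\omega\times2^\omega$ and list its closed nowhere dense subsets as $\{N_\alpha:\alpha<\omega_1\}$. We choose non-compact clopen sets $Z_t\subset Z$, for $t\in T$, so that:
\begin{itemize}
\item $Z_\emptyset=Z$, and $Z_t\setminus Z_s$ is compact whenever $s\subset t$;
\item if $t$ has length $\alpha$, then the sets $Z_{t^\frown n}$, $n<\omega$, are pairwise disjoint and miss $N_\alpha$.
\end{itemize}
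Given $Z_t$, pick a non-empty clopen subset of $Z_t\setminus N_\alpha$ in each of infinitely many columns $\{k\}\times2^\omega$. Distribute these sets among the $Z_{t^\frown n}$ so that each receives infinitely many. If $t$ has limit length, take an increasing sequence $\langle s_n:n<\omega\rangle$ cofinal below $t$. Let $Z_t$ be the union of non-empty clopen sets $Q_n\subset Z_{s_0}\cap\dots\cap Z_{s_n}$, each lying in a column of its own. Note that $Z_s\cap Z_t$ is compact whenever $s$ and $t$ are incomparable.

Let $X$ be the Stone space of the algebra generated by the sets $Z_t$ and the compact open subsets of $Z$. Then $Z$ is a dense open subspace of $X$, so $X$ has a countable $\pi$-base. Put $Y=X\setminus Z$. A point $y\in Y$ is determined by the downward closed chain $p_y=\{t\in T:Z_t\in y\}$, and every cofinal branch of $T$ is of this form. By CH there are only $\omega_1$ countable downward closed chains. Hence $|X|=\omega_2$, and all but $\omega_1$ points of $X$ correspond to cofinal branches. Call these the \emph{branch points}.

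Let $D\subset X$ be discrete.

\medskip

\noindent {\bf Claim 1.} No branch point lies in $\overline{D\cap Z}$.

\begin{proof}[Proof of Claim 1]
Since $Z$ has no isolated points, $D\cap Z\subset N_\alpha$ for some $\alpha$. If $y$ is a branch point and $t\in p_y$ has length $\alpha+1$, then $Z_t$ determines a neighbourhood of $y$ which misses $N_\alpha$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent {\bf Claim 2.} At most $\omega_1$ branch points lie in $\overline{D\cap Y}$.

\begin{proof}[Proof of Claim 2]
Put $[t]=\{y\in Y:t\in p_y\}$ and $E=\{t\in T:[t]\cap D=\emptyset\}$. By Lemma \ref{tree} it suffices to show that each $t\in T$ has an extension in $E$. Suppose that $d\in[t]\cap D$. Then $d$ is isolated in $D\cap Y$ by a set of the form $[v]\setminus([s_1]\cup\dots\cup[s_k])$, where $t\subset v\in p_d$ and $s_i\notin p_d$. Choose an immediate successor $u$ of $v$ which is not an initial segment of any $s_i$. The proper initial segments of $u$ belong to $p_d$, so $u$ is incomparable with every $s_i$. Thus $[u]\cap D\subset\{d\}$, and one of $u^\frown0$ and $u^\frown1$ belongs to $E$.
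\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

So $|\overline D|\le\omega_1$. Since $X$ contains a Cantor set, $g(X)=\omega_1$.
\end{proof}

\section{Open Questions}

Theorem \ref{main} does not settle Arhangel'ski\u\i's problem for compact spaces of arbitrary tightness. By Corollary \ref{bound}, a counterexample must satisfy $g(X)<|X|\le2^{t(X)}$, and in our model its tightness would be at least $\omega_2$.

\begin{question}
Is it consistent that $g(X)=|X|$ for every compact space $X$?
\end{question}

We used an inaccessible cardinal to deal with spaces of weight $\omega_1$, and a weakly compact cardinal to pass to arbitrary weight. We do not know whether either is needed.

\begin{question}
What is the consistency strength of the statement that every compact space $X$ with $g(X)\le\mathfrak c$ has cardinality at most $\mathfrak c$?
\end{question}

Finally, the proof of Theorem \ref{game} relies on CH and on the countability of One's moves, so it does not apply as it stands to larger values of the continuum.

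\begin{question}
Is the statement in the previous question consistent with MA$+\neg$CH?
\end{question}

\end{document}
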